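# Explicit local time stepping for the Yee scheme on nested grids at the full Courant number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional Yee scheme on nested Cartesian grids in which the mesh size and the time step are halved together. We construct an explicit coupling that leaves the scheme unchanged away from the grid interfaces. It conserves a positive energy for every Courant number below the limit of the uniform scheme, with a stability bound independent of the number of levels. For smooth solutions we prove convergence of order two away from the interfaces and of order $3/2$ in the global $L^2$-norm. The analysis treats the truncation error at the interfaces as a surface current and removes it by a lifting.

## 1. Introduction

The Yee scheme [18] is the standard explicit method of computational electromagnetics. On a uniform grid of size $h$ it is second-order accurate, and at unit wave speed it is stable for time steps $\tau<h/\sqrt3$. To resolve small structures, one would like to insert finer grids locally and advance each grid with its own time step. This is called subgridding. Its notorious difficulty is that the coupling of the grids tends to produce instabilities.

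Our model problem is
$$
\partial_t\mathbf E=\operatorname{curl}\mathbf B-\mathbf J,\qquad \partial_t\mathbf B=-\operatorname{curl}\mathbf E \tag{1.1}
$$
on the torus $Q=\mathbb R^3/\mathbb Z^3$. The current $\mathbf J$ is smooth, and $\mathbf J,\mathbf E,\mathbf B$ vanish for $t\le0$. We ask for a subgridding method with local time steps that

1. is explicit,
2. coincides with the Yee scheme on each grid away from the interfaces,
3. is provably stable for every $\tau<h/\sqrt3$, where $h,\tau$ belong to the coarsest grid,
4. is provably second-order accurate away from the interfaces.

To our knowledge, no method with all four properties was known.

### Discretization

Level $\ell$ uses cubes of size $2^{-\ell}h$ and the step $2^{-\ell}\tau$. In space we use mass-lumped edge elements with hanging edges. In time, all edges follow the Yee update, except for one layer on the coarse side of each interface.

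On this layer we perform one local trial step, started from a stored slope, and then the actual step. Such a predictor–corrector step does not conserve the field energy. With a suitable update of the stored slope, however, the energy error is an exact difference of nonnegative quadratic forms.

### Contributions of the paper

Stable spatial couplings are classical, see [17] and, for a common time step, [1]. For local time steps the closest results are the following.

- Collino, Fouquet and Joly [4, 5] conserve an energy under the usual Courant condition, but solve a linear system on the interface in every step. Joly and Rodríguez [13] proved order $3/2$ for this method in one dimension.
- The methods of Diaz and Grote [6, 7] are explicit, but the original scheme can be unstable for certain step sizes [9]. The stabilized variants [2, 3, 9, 11] are of second order in time. They modify the leapfrog recursion in the whole fine region, and their proven step size conditions are stricter than those of the leapfrog scheme.
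- Piperno's multilevel method [16] is explicit and conserves a discrete energy. We know of no mesh-uniform second-order error bound for it.
- Zakharian, Brio and Moloney [19] give a second-order coupling in two dimensions. Its stability is supported by an analysis of reflection coefficients and by experiments.

We obtain properties 1–4 in three dimensions, for any number of levels and for refinement regions with edges and reentrant corners. Theorem 3.2 gives stability, and Theorem 3.3 gives the bound
$$
h^{1/2}\|\text{error}\|+\|\operatorname{dist}(\cdot,\Sigma)\,\text{error}\|\lesssim h^2,
$$
where $\Sigma$ is the union of the interfaces.

The error analysis is built on an idea of Dörich, Dörner and Hochbruck [8]. They treat a prescribed surface current by subtracting a lifting from the solution, which turns the interface term into volume terms containing time derivatives. Problem (1.1) has no surface current, but the truncation error on $\Sigma$ acts like one, and we lift it in the same spirit.

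The implicit rule that our predictor–corrector step replaces is related to [5] and to locally implicit methods [12]. The polynomial in (3.6) is that of [6]. The gain of one order over the local defect is of the kind found in [10, 15].

We treat only a refinement factor of two per interface, so larger factors require nesting. Convergence is proved for (1.1), whereas stability holds more generally (Remark 3.4). We report no numerical experiments.

### Structure of the paper

Section 2 introduces the composite grid and constructs a shifted solution with a second-order residual. Section 3 defines the time stepping, states the two main theorems, and proves first stability and then convergence.

## 2. Spatial discretization

### Discrete setting

Fix $h_*$ with $1/h_*\in\mathbb N$ and closed sets $Q=Q_0\supset Q_1\supset\dots\supset Q_L$. Each is a union of cubes of the lattice $h_*\mathbb Z^3$, and $Q_{\ell+1}\subset\operatorname{int}Q_\ell$. Put $Q_{L+1}=\emptyset$, $\Sigma_\ell=\partial Q_\ell$ and $\Sigma=\bigcup_{\ell\ge1}\Sigma_\ell$. For $h=h_*/N$, we divide $Q_\ell\setminus Q_{\ell+1}$ into cubes of size $h_\ell=2^{-\ell}h$, the cells of level $\ell$.

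Throughout, $h$ is sufficiently small. Constants hidden in $\lesssim$ and $O(\cdot)$ may depend on the sets $Q_\ell$, the smooth data, the final time $T$ and the Courant number $\theta$ introduced below, but not on $h$ or $\tau$. "Near $\Sigma$" means within a fixed multiple of $h$.

We use the lowest-order spaces on cubes [14]:

- $X^0\subset H^1(Q)$ consists of the cellwise trilinear functions.
- $X^1\subset H(\operatorname{curl},Q)$ consists of the fields whose $i$th component is cellwise constant in $x_i$ and bilinear in the other variables.
- $X^2\subset H(\operatorname{div},Q)$ consists of the fields whose $i$th component is cellwise affine in $x_i$ and constant in the other variables.

Their unknowns are vertex values, tangential components on edges and normal components on faces. Edges and faces of fine cells that lie on a coarser cell are *hanging*, as are the vertices on such a cell other than its own. Hanging edges and vertices carry convex combinations of values of the coarser cell. A hanging face carries the value of the face containing it.

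Each basis function has a single nonzero component, which is nonnegative. Its integral $m_i$ defines the lumped inner product $(v,w)=\sum_i m_iv_iw_i$. The induced norm $\|\cdot\|$ is locally and globally equivalent to the $L^2$-norm. We write $\|\cdot\|_\Sigma$ for its part near $\Sigma$.

Let $G=\nabla:X^0\to X^1$ and $C=\operatorname{curl}:X^1\to X^2$, with adjoints $G^*,C^*$ in the lumped products. Away from $\Sigma$, the operators $C$ and $C^*$ are Yee's difference curls. A curl-free field in $X^1$ is a constant plus a gradient, and the potential is cellwise trilinear. Since lumping is exact when one factor is constant, we have the orthogonal decomposition
$$
X^1=\operatorname{ran}G\oplus\mathbb R^3\oplus\operatorname{ran}C^* . \tag{2.1}
$$

The *level of an edge* is the highest level of a cell on which its basis function is nonzero. Let $C_\ell$ be the restriction of $C$ to functions carried by the edges of level $\ell$.

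**Lemma 2.1.** *We have $\|C_\ell\|\le\sqrt{12}/h_\ell$ and $\|C\|\le\sqrt{12}/h_L$.*

*Proof.* Let $R$ be the $6\times12$ matrix of outward oriented circulations around the faces of a cube. Then $4I-RR^T$ is the adjacency matrix of the octahedron, with eigenvalues $4,0,-2$. Hence $\|R\|^2=6$. If $v_K\in\mathbb R^{12}$ collects the edge values of $v$ on a cell $K$ of size $h_K$, then
$$
\|Cv\|^2=\sum_K\frac{h_K^3}{2}\,\frac{|Rv_K|^2}{h_K^2}\le\sum_K\frac{12}{h_K^2}\,\frac{h_K^3}{4}|v_K|^2 .
$$
Jensen's inequality on the hanging edges gives $\sum_K\frac14h_K^3|v_K|^2\le\|v\|^2$. A function carried by level $\ell$ vanishes on all cells with $h_K<h_\ell$. ∎

For $\mathbf V\in L^2(Q)^3$ define $P\mathbf V\in X^1$ and $P'\mathbf V\in X^2$ by $(P\mathbf V,v)=\int\mathbf V\cdot v$ and $(P'\mathbf V,w)=\int\mathbf V\cdot w$. These are local averages that reproduce constants. Thus, for $\mathbf V\in H^1(Q)^3$,
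$$
P\operatorname{curl}\mathbf V=C^*P'\mathbf V,\qquad \|P\mathbf V-\mathbf V\|_{L^2}+\|P'\mathbf V-\mathbf V\|_{L^2}\lesssim h\|\mathbf V\|_{H^1}. \tag{2.2}
$$

Inside a discrete norm, a smooth field stands for its relevant components at the midpoints of the edges or faces. With the weight $\eta=h+\operatorname{dist}(\cdot,\Sigma)$, evaluated at the locations of the unknowns, we set
$$
|||r|||=h^{1/2}\|r\|+\|\eta r\| .
$$
We call $r$ an *interface defect* if its values are $O(h)$ near $\Sigma$ and $O(h^2)$ elsewhere. Then $|||r|||\lesssim h^2$. For smooth $\mathbf V$, both $P\mathbf V-\mathbf V$ and $P'\mathbf V-\mathbf V$ are interface defects, because the averages are centered away from $\Sigma$.

### Main result

The potential $\mathbf U(t)=\int_0^t\mathbf E$ satisfies $\mathbf B=-\operatorname{curl}\mathbf U$ and $\partial_t^2\mathbf U+\operatorname{curl}\operatorname{curl}\mathbf U=-\mathbf J$. The discrete current is $j=P\mathbf J$.

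**Theorem 2.2.** *There is a smooth function $u:\mathbb R\to X^1$, vanishing for $t\le0$, such that for each fixed $m\ge0$ and all $t\le T+2$,*
$$
\|\partial_t^m(\ddot u+C^*Cu+j)\|\lesssim h^2, \tag{2.3}
$$
$$
|||\partial_t^m(u-\mathbf U)|||+|||\partial_t^m(Cu-\operatorname{curl}\mathbf U)|||\lesssim h^2. \tag{2.4}
$$

In particular,
$$
\|\partial_t^mu\|+\|C\partial_t^mu\|+\|C^*C\partial_t^mu\|\lesssim1,\qquad \|\partial_t^mu\|_\Sigma\lesssim h^{1/2}. \tag{2.5}
$$

### Strategy of proof

Interpolating $\mathbf U$ produces interface defects. We write their components as discrete gradients and curls of potentials of size $O(h^2)$, and we shift the interpolant by these liftings. The remaining residual contains only time derivatives of the potentials.

### Lifting of interface defects

**Lemma 2.3.** *For smooth $\mathbf V$ there is $\mathcal I\mathbf V\in X^1$, depending linearly on $\mathbf V$, such that $\mathcal I\mathbf V-\mathbf V$ and $C\mathcal I\mathbf V-\operatorname{curl}\mathbf V$ are interface defects.*

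*Proof.* At a hanging vertex $z\in\Sigma_{\ell+1}$ put
$$
g(z)=-\frac{h_\ell^2}{8}\sum_{i:\ z_i\notin h_\ell\mathbb Z}\partial_iV_i(z),
$$
and put $g=0$ at all other vertices. To each cell edge from $z$ to $z'$ in the positive direction $i$, assign the mean of $V_i$ minus $(g(z')-g(z))/|z'-z|$. Let $\mathcal I\mathbf V$ take these values on the edges that are not hanging.

Suppose that $\mathbf V$ is affine, and consider an edge or a midline of a coarse face in $\Sigma_{\ell+1}$. The means of $V_i$ over its two halves differ from the mean over the whole segment by $\mp h_\ell\partial_iV_i/4$. The term with $g$ cancels this difference. Hence the assigned values satisfy the constraints on the hanging edges exactly. For smooth $\mathbf V$ they satisfy them up to $O(h^2)$.

The term with $g$ has no circulation. By Stokes' theorem, $C\mathcal I\mathbf V$ therefore equals the face means of $\operatorname{curl}\mathbf V$, up to $O(h)$ near $\Sigma$ and exactly elsewhere. The assertion on $\mathcal I\mathbf V-\mathbf V$ follows from $g=O(h^2)$. ∎

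We call a field *solenoidal* if it is divergence free and has mean zero. By Fourier series, solenoidal fields satisfy $\|\mathbf Y\|_{H^1}\lesssim\|\operatorname{curl}\mathbf Y\|_{L^2}$. Their orthogonal complement in $L^2$ consists of the curl-free fields.

**Lemma 2.4.** *Let $S\in\{G,C,C^*\}$ and $y\in\operatorname{ran}S$. There is $\mathbf Y\in H^1(Q)^3$ with*
$$
\|\mathbf Y\|_{H^1}+h^{-1}\|y-\mathbf Y\|_{L^2}\lesssim\|S^*y\| .
$$
*For $S=C^*$ it can be chosen solenoidal. Consequently,*
$$
\|y\|+h^{-1/2}\|y\|_\Sigma\lesssim\|S^*y\| . \tag{2.6}
$$

*Proof. Case $S=C^*$.* Decompose $y=\mathbf Y+\nabla p+c$ with $\mathbf Y$ solenoidal and $c$ constant. Then $\|\mathbf Y\|_{H^1}\lesssim\|Cy\|$.

By norm equivalence on the reference cube, each cell $K$ admits a trilinear $q_K$ with $|y-\nabla q_K|_{H^1(K)}\lesssim\|\operatorname{curl}y\|_{L^2(K)}$. Thus
$$
|p-q_K|_{H^2(K)}\lesssim\rho_K:=\|\operatorname{curl}y\|_{L^2(K)}+|\mathbf Y|_{H^1(K)} .
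$$
In particular, $p$ is continuous. The trilinear interpolation error of $p$ on $K$ is $O(h\rho_K)$ in $H^1(K)$ and $O(h^{1/2}\rho_K)$ in $L^\infty(K)$.

Let $p_h\in X^0$ interpolate $p$ at the vertices that are not hanging. The $L^\infty$-bound on the coarser cell controls $p-p_h$ at the hanging vertices. Hence $\|\nabla(p-p_h)\|_{L^2}\lesssim h\|Cy\|$.

The field $z=\nabla p_h+c$ lies in $\ker C$, so $(y,z)=0$. Also $(P\mathbf Y,z)=0$, since $\mathbf Y$ is solenoidal. Therefore
$$
\|z\|^2=(z-y+P\mathbf Y,z)\lesssim\big(\|\nabla(p-p_h)\|_{L^2}+\|P\mathbf Y-\mathbf Y\|_{L^2}\big)\|z\| .
$$
The claim follows from (2.2) and $y-\mathbf Y=z+\nabla(p-p_h)$.

*Case $S=G$.* Define $F\in X^0$ by $\int F\varphi=(y,G\varphi)$ for all $\varphi\in X^0$. It has mean zero, and $\|F\|_{L^2}\lesssim\|G^*y\|$. Solve $-\Delta p=F$ and put $\mathbf Y=\nabla p$.

Let $y^*$ be the gradient of the trilinear interpolant of $p$ on the uniform grid of size $h$. Then $y^*\in\operatorname{ran}G$ and $\|y^*-\mathbf Y\|_{L^2}\lesssim h\|F\|_{L^2}$. For $z=y-y^*$ we have $(y,z)=(P\mathbf Y,z)$. Hence $\|z\|\le\|P\mathbf Y-y^*\|\lesssim h\|F\|_{L^2}$.

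*Case $S=C$.* Define $F\in X^1$ by $\int F\cdot\varphi=(y,C\varphi)$ for all $\varphi\in X^1$, so that $\|F\|_{L^2}\lesssim\|C^*y\|$. Let $\mathbf Y$ be the solenoidal field whose curl is the solenoidal part of $F$. Write $\mathbf Y=\operatorname{curl}\mathbf Z$ with $\mathbf Z\in H^2$.

Let $y^*\in\operatorname{ran}C$ be the curl of the edge interpolant of $\mathbf Z$ on the uniform grid of size $h$. It equals the face interpolant of $\mathbf Y$, so $\|y^*-\mathbf Y\|_{L^2}\lesssim h\|F\|_{L^2}$.

Write $z=y-y^*=C\varphi$ with $\varphi\in\operatorname{ran}C^*$. The first case gives a solenoidal $\boldsymbol\Phi$ with $\|\varphi-\boldsymbol\Phi\|_{L^2}\lesssim h\|z\|$. Since $F-\operatorname{curl}\mathbf Y$ is orthogonal to $\boldsymbol\Phi$,
$$
(y,z)=(P'\mathbf Y,z)+\int(F-\operatorname{curl}\mathbf Y)\cdot(\varphi-\boldsymbol\Phi).
$$
Subtracting $(y^*,z)$ yields $\|z\|\lesssim h\|F\|_{L^2}$.

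Finally, $\Sigma$ lies in finitely many planes. By the trace inequality, the $L^2$-norm of $\mathbf Y$ near $\Sigma$ is $O(h^{1/2}\|\mathbf Y\|_{H^1})$. This proves (2.6). ∎

**Lemma 2.5.** *Let $S\in\{G,C,C^*\}$, and let $r$ be an interface defect in the target space of $S$. Write its orthogonal projection onto $\operatorname{ran}S$ as $S\psi$ with $\psi\in\operatorname{ran}S^*$. Then*
$$
\|\psi\|+|||S\psi|||\lesssim h^2 .
$$

*Proof.* Choose $y\in\operatorname{ran}S$ with $S^*y=\psi$. By (2.6),
$$
\|\psi\|^2=(r,y)\lesssim h^{3/2}\|y\|_\Sigma+h^2\|y\|\lesssim h^2\|\psi\| .
$$
Moreover, $\|S\psi\|\le\|r\|\lesssim h^{3/2}$.

The entries of $S$ are $O(h^{-1})$ and couple only unknowns at distance $O(h)$. For two such unknowns, $|\eta_i^2-\eta_k^2|\lesssim h\eta_i$. Thus
$$
S(\eta^2\psi)=\eta^2S\psi+\eta\zeta,\qquad\|\zeta\|\lesssim\|\psi\| .
$$
Since $S\psi-r$ is orthogonal to $S(\eta^2\psi)$, we have $(\eta S\psi-\eta r,\eta S\psi+\zeta)=0$. This implies $\|\eta S\psi\|\lesssim\|\eta r\|+\|\psi\|\lesssim h^2$. ∎

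### Proof of the main result

*Proof of Theorem 2.2.* By Lemma 2.3,
$$
r_1=\mathcal I\mathbf U-P\mathbf U,\qquad r_2=C\mathcal I\mathbf U-P'\operatorname{curl}\mathbf U
$$
are interface defects. Using (2.1) and Lemma 2.5, write $r_1=Gp+c+C^*\psi_1$ with $\psi_1\in\operatorname{ran}C$. Let $C\psi_2$ be the projection of $r_2$ onto $\operatorname{ran}C$, with $\psi_2$ as in Lemma 2.5. Let $\varphi\in\operatorname{ran}C^*$ solve $C\varphi=\psi_1$.

The constant satisfies $|c|\lesssim h^3\sum_i|r_{1,i}|\lesssim h^2$. Together with Lemma 2.5 and (2.6), this gives
$$
|c|+\|\psi_1\|+\|\psi_2\|+\|\varphi\|+|||Gp|||+|||C\psi_2|||\lesssim h^2 .
$$
All these functions depend linearly on $\mathbf U$, so their time derivatives obey the same bounds. Define
$$
u=\mathcal I\mathbf U-Gp-c-\psi_2-\ddot\varphi=P\mathbf U+C^*\psi_1-\psi_2-\ddot\varphi .
$$
The first expression gives (2.4). With $C^*C\psi_2=C^*r_2$ and (2.2), it also gives
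$$
C^*Cu=P\operatorname{curl}\operatorname{curl}\mathbf U-C^*\ddot\psi_1 .
$$
Using the second expression for $\ddot u$, we obtain $\ddot u+C^*Cu+j=-\ddot\psi_2-\partial_t^4\varphi$. This proves (2.3). ∎

## 3. Full discretization

Let $\tau_\ell=2^{-\ell}\tau$ and $t_n=n\tau$. Two edges are *neighbors* if they occur in a common row of $C$. An edge of level $\ell$ is a *buffer edge* if it has a neighbor of higher level, and *regular* otherwise. These sets are denoted by $\mathcal B_\ell$ and $\mathcal R_\ell$. Functions on subsets of the edges are extended by zero.

**Assumption 3.1.** The levels of neighbors differ by at most one. Buffer edges of different levels are at least three neighbor steps apart. For some $\theta\in(0,1)$,
$$
\tau_\ell\|C_\ell\|\le2\theta,\qquad \ell=0,\dots,L. \tag{3.1}
$$

The first two conditions hold for small $h$, since $\mathcal B_\ell$ lies near $\Sigma_{\ell+1}$. By Lemma 2.1, (3.1) holds if
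$$
\tau\le\theta h/\sqrt3 . \tag{3.2}
$$

On each edge of level $\ell$, the scheme chooses a function $\hat e$ that is constant on the intervals of the time grid $\tau_\ell\mathbb Z$. Let $j_\tau$ be the piecewise linear interpolant of $j$ on the same grid. The fields $e\in X^1$ and $b\in X^2$ are defined by exact integration of
$$
\dot b=-C\hat e,\qquad \dot e=C^*b-j_\tau . \tag{3.3}
$$
Let $(t,t+\tau_\ell)$ be an interval of level $\ell$, and let $s$ be the mean of $C^*b-j_\tau$ over it.

**Regular edges.** On $\mathcal R_\ell$ we set
$$
\hat e=e(t)+\tfrac{\tau_\ell}{2}(C^*b-j)(t). \tag{3.4}
$$
No neighbor has a higher level, so $\dot e$ is affine on the interval. Hence $e(t+\tau_\ell)=\hat e+\frac{\tau_\ell}2\dot e(t+\tau_\ell)$, and consecutive values of $\hat e$ differ by $\tau_\ell(C^*b-j)$. This is the Yee scheme.

**Buffer edges.** On $\mathcal B_\ell$ we store a slope $a$, initially zero. First we make a trial step with $\hat e=e(t)+\frac{\tau_\ell}2a(t)$ and call the resulting mean slope $x$. Then we discard the trial and make the actual step with
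$$
\hat e=e(t)+\tfrac{\tau_\ell}{2}x,\qquad a(t+\tau_\ell)=2s-a(t). \tag{3.5}
$$

The trial step is explicit and local. It needs $\hat e$ on the neighbors of $\mathcal B_\ell$, which lie in $\mathcal B_\ell\cup\mathcal R_\ell\cup\mathcal R_{\ell+1}$. On $\mathcal R_{\ell+1}$ it needs two values, and the second comes from one Yee substep involving only edges in $\mathcal B_\ell\cup\mathcal R_{\ell+1}$. Thus the extra work is proportional to the number of buffer edges, and no linear system is solved.

### Main results

Let $\widetilde C_\ell$ be the restriction of $C$ to $\mathcal B_\ell$. For $\ell<L$ define
$$
D_\ell=\frac{\tau_\ell^2}{4}\,\widetilde C_\ell^*\Big(I-\frac{\tau_{\ell+1}^2}{4}C_{\ell+1}C_{\ell+1}^*\Big)\widetilde C_\ell,\qquad M_\ell=D_\ell(I-D_\ell)^{-1}. \tag{3.6}
$$
By (3.1), $0\le D_\ell\le\theta^2$. Hence $M_\ell$ is self-adjoint and $0\le M_\ell\le\theta^2/(1-\theta^2)$. It occurs only in the analysis. The discrete energy is
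$$
\mathcal E(e,b,a)=\|e\|^2+\|b\|^2-\sum_{\ell\le L}\frac{\tau_\ell^2}{4}\big\|(C^*b)|_{\mathcal R_\ell}\big\|^2+\sum_{\ell<L}\frac{\tau_\ell^2}{4}(M_\ell a,a)_{\mathcal B_\ell}.
$$

**Theorem 3.2.** *Let Assumption 3.1 hold and let $j=0$. For arbitrary initial values, $\mathcal E$ takes the same value at all times $t_n$, and*
$$
\mathcal E(e,b,a)\ge\|e\|^2+(1-\theta^2)\|b\|^2 . \tag{3.7}
$$
*In particular, if $a(0)=0$, then for all $n\ge0$,*
$$
\|e(t_n)\|^2+(1-\theta^2)\|b(t_n)\|^2\le\|e(0)\|^2+\|b(0)\|^2 .
$$

**Theorem 3.3.** *Let $(\mathbf E,\mathbf B)$ solve (1.1), let (3.2) hold with $\theta<1$, and start the scheme from zero. For sufficiently small $h$ and all $t_n\le T$,*
$$
|||e(t_n)-\mathbf E(t_n)|||+|||b(t_n)-\mathbf B(t_n)|||\lesssim h^2 .
$$
*Thus the discrete $L^2$-error is $O(h^{3/2})$ on $Q$, and $O(h^2)$ on every fixed set at positive distance from $\Sigma$.*

**Remark 3.4.** Theorem 3.2 uses only Assumption 3.1 and the diagonal inner products. It covers perfectly conducting walls, obtained by deleting edges. It also covers cellwise constant materials: insert $\varepsilon$ into the edge weights and $1/\mu$ into the face weights, and divide the right-hand side of (3.2) by the largest wave speed. By (3.3), both discrete Gauss laws are preserved when $j=0$.

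### Stability

**Lemma 3.5.** *Changing $\hat e$ on $\mathcal B_\ell$ by $w$ during one interval changes $s$ on $\mathcal B_\ell$ by $-\frac{2}{\tau_\ell}D_\ell w$. Consequently, the first formula in (3.5) is equivalent to*
$$
\hat e=e(t)+\tfrac{\tau_\ell}{2}\big(s+M_\ell(s-a(t))\big). \tag{3.8}
$$

*Proof.* On the neighbors of level $\ell+1$, the first value of $\hat e$ is unchanged. By the Yee update, the second changes by $-\tau_{\ell+1}^2C_{\ell+1}^*\widetilde C_\ell w$. On the faces that enter $s$, the change of $b$ at time $t+\sigma$ is therefore
$$
-\sigma\widetilde C_\ell w+(\sigma-\tau_{\ell+1})_+\,\tau_{\ell+1}^2C_{\ell+1}C_{\ell+1}^*\widetilde C_\ell w .
$$
The means of $\sigma$ and $(\sigma-\tau_{\ell+1})_+$ over $(0,\tau_\ell)$ are $\tau_\ell/2$ and $\tau_\ell/8$. Applying $\widetilde C_\ell^*$ proves the first claim.

The choice $w=\frac{\tau_\ell}2(x-a)$ gives $s=x-D_\ell(x-a)$. Hence $x=s+M_\ell(s-a)$, and (3.5) implies (3.8).

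Conversely, write $s=s_0-\frac2{\tau_\ell}D_\ell\hat e$, where $s_0$ is the slope for zero buffer values. Since $(I+M_\ell)D_\ell=M_\ell$, equation (3.8) becomes
$$
(I+M_\ell)\hat e=e(t)+\tfrac{\tau_\ell}2\big((I+M_\ell)s_0-M_\ell a(t)\big). \tag{3.9}
$$
This has a unique solution, which proves the equivalence. ∎

*Proof of Theorem 3.2.* By (3.3),
$$
\frac{d}{dt}\big(\|e\|^2+\|b\|^2\big)=2(e-\hat e,\dot e).
$$
We split the right-hand side according to the edges and integrate each part over an interval of its own level. Superscripts $\pm$ denote the endpoints of that interval, and $\bar e=(e^++e^-)/2$. The contribution is $2\tau_\ell(\bar e-\hat e,s)$.

On $\mathcal R_\ell$ we have $\bar e-\hat e=\frac{\tau_\ell}4(\dot e^+-\dot e^-)$ and $s=\frac12(\dot e^++\dot e^-)$. The contribution equals
$$
\tfrac{\tau_\ell^2}{4}\big(\|(C^*b^+)|_{\mathcal R_\ell}\|^2-\|(C^*b^-)|_{\mathcal R_\ell}\|^2\big).
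$$
On $\mathcal B_\ell$, equation (3.8) gives $\bar e-\hat e=-\frac{\tau_\ell}2M_\ell(s-a^-)$. Since $s=\frac12(a^++a^-)$, the contribution equals
$$
-\tfrac{\tau_\ell^2}{4}\big((M_\ell a^+,a^+)-(M_\ell a^-,a^-)\big).
$$
Both expressions telescope over $[t_n,t_{n+1}]$, so $\mathcal E$ is conserved.

Let $b_\ell$ be the restriction of $b$ to the faces whose row of $C$ has highest edge level $\ell$. These sets of faces are disjoint, and $(C^*b)|_{\mathcal R_\ell}$ depends only on $b_\ell$. By (3.1), the negative sum in $\mathcal E$ has modulus at most $\theta^2\sum_\ell\|b_\ell\|^2\le\theta^2\|b\|^2$. This proves (3.7). ∎

**Lemma 3.6.** *Assume (3.2). Let a second discrete trajectory, marked by tildes, satisfy the equation for $b$ in (3.3) and the rules (3.4) and (3.8), with its own mean slope $\tilde s$. Suppose that in every substep*
$$
\|\tilde e^+-\tilde e^--\tau_\ell\tilde s\|+\tau\|\tilde a^++\tilde a^--2\tilde s\|\le\tau\delta,
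$$
*where the norms are taken over the edges of level $\ell$ and over $\mathcal B_\ell$, respectively. Then*
$$
\|(e-\tilde e)(t_n)\|+\|(b-\tilde b)(t_n)\|\lesssim\mathcal E\big((e-\tilde e,b-\tilde b,a-\tilde a)(0)\big)^{1/2}+t_n\delta .
$$

*Proof.* Restart the scheme at $t_n$ from the state of the second trajectory. On $[t_n,t_{n+1}]$ the difference of the two satisfies the homogeneous scheme, with zero initial state and the given defects.

Its values are determined successively by (3.3), (3.4), (3.9) and the two updates. Here $s_0$ also contains the defect of level $\ell+1$ at the midpoint. The number of operations depends only on $L$. Since $\tau\|C\|\lesssim1$ and $\|M_\ell\|\lesssim1$, each is uniformly bounded in the norm $\|e\|+\|b\|+\tau\|a\|$.

Hence the difference at $t_{n+1}$ is $O(\tau\delta)$, also in the seminorm $\mathcal E^{1/2}$. The homogeneous scheme preserves this seminorm. Summing over the steps and using (3.7) proves the claim. ∎

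### Error analysis

*Proof of Theorem 3.3.* We shift the function $u$ of Theorem 2.2 once more and apply Lemma 3.6 with $\delta\lesssim h^2$. All $O(\cdot)$ terms refer to $\|\cdot\|$. We use (2.5) and $\tau\lesssim h$ throughout.

*Step 1: the shifted solution.* Put $\beta_0=0$. For $\ell\ge1$ let
$$
Z_\ell=\frac{\tau_\ell^2}{4}C_\ell^*C_\ell,\qquad w_\ell=\frac{\tau_\ell^2}{4}C_\ell^*C\big(\ddot u|_{\mathcal B_{\ell-1}}\big),\qquad \beta_\ell=-\frac{\tau_\ell^2}{4}\sum_{i=0}^{m-1}Z_\ell^iw_\ell ,
$$
where $m$ is the least integer with $\theta^m\le h$.

We have $\|Z_\ell\|\le\theta^2$, and $w_\ell$ and its time derivatives are $O(h^{1/2})$. Moreover, $Z_\ell^iw_\ell$ is supported within distance $O((i+1)h)$ of $\Sigma_\ell$. Summing the geometric series gives
$$
\|\beta_\ell\|+\|\dot\beta_\ell\|+\|\ddot\beta_\ell\|\lesssim\tau^2,\qquad |||C\beta_\ell|||\lesssim h^2, \tag{3.10}
$$
and
$$
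-\frac4{\tau_\ell^2}(I-Z_\ell)\beta_\ell=w_\ell-Z_\ell^mw_\ell=w_\ell+O(h^2). \tag{3.11}
$$
Since $mh\to0$, the function $\beta_\ell$ vanishes on $\mathcal B_\ell$ and its neighbors for small $h$.

On the edges of level $\ell$, let $\alpha$ be the piecewise linear function of time with nodal values
$$
\alpha^k=\Big(u-\frac{\tau_\ell^2}{12}\ddot u+(-1)^k\beta_\ell\Big)(k\tau_\ell). \tag{3.12}
$$
The second trajectory has $\dot\alpha$ in place of $\hat e$, and
$$
\tilde b=-C\alpha,\qquad \tilde a(k\tau_\ell)=\ddot u(k\tau_\ell)|_{\mathcal B_\ell}.
$$
We define the nodal values $\tilde e^k$ by solving (3.4) and (3.8) for $e(t)$. These rules and the equation for $b$ then hold exactly. It remains to estimate the defects in the updates.

*Step 2: regular edges.* On $\mathcal R_\ell$ put
$$
\rho^k=\tau_\ell^{-2}(\alpha^{k+1}-2\alpha^k+\alpha^{k-1})+(C^*C\alpha+j)(k\tau_\ell).
$$
The definition of $\tilde e$ gives
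$$
\tilde e^{k+1}-\tilde e^k-\tau_\ell\tilde s=\tau_\ell\rho^{k+1},\qquad \tilde e^k=\frac{\alpha^{k+1}-\alpha^{k-1}}{2\tau_\ell}+\frac{\tau_\ell}2\rho^k . \tag{3.13}
$$

All neighbors of lower level lie in $\mathcal B_{\ell-1}$. There, Taylor expansion of (3.12) at the coarse nodes and at their midpoints yields
$$
\alpha(k\tau_\ell)=\Big(u-\frac{\tau_\ell^2}{12}\ddot u-(-1)^k\frac{\tau_\ell^2}{4}\ddot u\Big)(k\tau_\ell)+O(\tau^4).
$$
The non-alternating part is the same as on level $\ell$. This is the purpose of the level-dependent shift in (3.12).

The remainder contributes $O(\tau^4h^{-2})=O(h^2)$ to $\rho^k$. The second difference of $(-1)^k\beta_\ell$ equals $-(-1)^k(4\beta_\ell+O(\tau^4))$. Therefore, at time $k\tau_\ell$,
$$
\rho^k=(\ddot u+C^*Cu+j)+(-1)^k\Big(-\frac4{\tau_\ell^2}(I-Z_\ell)\beta_\ell-w_\ell\Big)+O(h^2),
$$
where the alternating term is absent for $\ell=0$. By (2.3) and (3.11), $\rho^k=O(h^2)$.

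Thus (3.13) shows that the update defect is $O(\tau h^2)$. Together with (3.10), it also gives $\tilde e^k=\dot u(k\tau_\ell)+O(h^2)$.

*Step 3: buffer edges.* Consider an interval $(t,t+\tau_\ell)$ with $t=k\tau_\ell$. On each neighbor of $\mathcal B_\ell$, the shift in (3.12) cancels the leading error of the trapezoidal rule. The alternating term on level $\ell+1$ has mean
$$
\tfrac14\big(\beta_{\ell+1}(t)-2\beta_{\ell+1}(t+\tau_{\ell+1})+\beta_{\ell+1}(t+\tau_\ell)\big)=O(\tau^4).
$$
Hence the means of $\alpha$ and $u$ on these edges differ by $O(\tau^4)$. With (2.3) we conclude that
$$
\tilde s=\ddot u(t+\tau_\ell/2)+O(h^2)\quad\text{on }\mathcal B_\ell . \tag{3.14}
$$
This gives $\tilde a^++\tilde a^--2\tilde s=O(h^2)$.

Inserting (3.12) and (3.14) into (3.8), we find
$$
\tilde e^k=\dot u(t)-\tau_\ell^2\Big(\frac16I+\frac14M_\ell\Big)\partial_t^3u(t)+O(\tau h^2).
$$
Therefore $\tilde e^{k+1}-\tilde e^k-\tau_\ell\tilde s=O(\tau h^2)$, and again $\tilde e^k=\dot u(t)+O(h^2)$.

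*Step 4: conclusion.* Since $u$ vanishes for $t\le0$, we have $\tilde b(0)=0$, $\tilde a(0)=0$ and $\tilde e(0)=O(h^2)$. Lemma 3.6 yields
$$
\|(e-\tilde e)(t_n)\|+\|(b-\tilde b)(t_n)\|\lesssim h^2 .
$$
As $\tilde e=\dot u+O(h^2)$ and $|||\cdot|||\lesssim\|\cdot\|$, the bound for the electric field follows from (2.4).

For the magnetic field, let $\chi$ be the edge function equal to $\tau_\ell^2$ on level $\ell$. At time $t_n$,
$$
\tilde b+Cu=\tfrac1{12}C(\chi\ddot u)-\sum_{\ell\ge1}C\beta_\ell .
$$
On faces whose edges all have the same level $\ell$, we have $C(\chi\ddot u)=\tau_\ell^2C\ddot u$, and this part is $O(h^2)$. The remaining faces lie near $\Sigma$. There the norm is bounded by a multiple of $\tau^2h^{-1}\|\ddot u\|_\Sigma\lesssim h^{3/2}$, and $\eta\lesssim h$.

With (3.10) we obtain $|||\tilde b+Cu|||\lesssim h^2$. Since $\mathbf B=-\operatorname{curl}\mathbf U$, estimate (2.4) completes the proof. ∎
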